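# The least possible violation of the Lorentz formulas in relativistic two-particle interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a relativistic Hamiltonian theory, the trajectories of two interacting particles generally do not transform by the Lorentz formulas. We determine how small the discrepancy can be made. For a given central potential well in one or three dimensions, we find its minimum over Poincaré-invariant Hamiltonians, with the sharp constant, to leading order in the internal velocity and for boosts of any size. An explicit, exactly invariant Hamiltonian attains the minimum. Its error is smaller by one power of $v/c$ than that of the Bakamjian-Thomas clock. The lower bound assumes a mild regularity of the collinear orbits. For rotating orbits it needs no such assumption and holds orbit by orbit. We also prove, at any interaction strength, that a single state with nonzero spin can obey the Lorentz formulas only if both particles move uniformly.

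## 1. Introduction

A classical system is relativistic if its phase space carries generators $P,J,H,K$ whose Poisson brackets form the Poincaré algebra. In the instant form [1], two spinless particles have canonical positions and momenta $x_i,p_i$, and

$$P=p_1+p_2,\qquad J=x_1\times p_1+x_2\times p_2 .\tag{1.1}$$

The interaction is contained in $H$ and $K$. In one dimension $J$ is absent and the algebra reads

$$\{P,H\}=0,\qquad \{H,K\}=P,\qquad \{P,K\}=H/c^2 .\tag{1.2}$$

The trajectories seen by a moving observer can be computed with $K$ and $H$, or they can be predicted with the Lorentz formulas. Currie, Jordan and Sudarshan [2] proved that, for nondegenerate dynamics in three dimensions, the two results agree for all states only if the particles are free. Extensions and a review can be found in [3,4]. Shields et al. [5] exhibited the discrepancy numerically for a one-dimensional clock with a Bakamjian-Thomas interaction [6], and proved that its period nevertheless obeys Einstein's formula.

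These results leave open how much of the discrepancy is unavoidable and how much belongs to the chosen Hamiltonian. The closest earlier work uses formal expansions in $1/c$. Covariant trajectories are possible to order $c^{-2}$ [7], while Martín and Sanz [8] found an obstruction at order $c^{-6}$. One can also obtain covariant trajectories by giving up canonical positions, as in [9], but we keep the framework of [2,5].

In this work we solve the optimization problem. Let $m$ be the total mass, $U$ the potential, and $r$, $v$ the relative position and velocity. For observers with speeds below $\beta c$, the smallest achievable worst-case error in the positions is

$$\delta_{\min}=\frac{\beta^3}{24\,mc^3}\,\max\;|r|^3\,\big|(v\cdot\nabla)\nabla U\big|+o(c^{-3}).\tag{1.3}$$

The maximum runs over all states below a given energy. Since $\beta$ contains a factor $1/c$, the order agrees with [8]. To our knowledge, the sharp bound, the exactly invariant Hamiltonian that attains it, and the single-orbit theorems of Sec. 5 are new.

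## 2. Comparing trajectories between different frames

We consider smooth generators whose flows exist for the states in question. We write $Mc^2=(H^2-c^2P^2)^{1/2}>0$ and $R=-c^2K/H$. A *rest state* has $P=K=0$. It is labeled by $z=(\rho,\pi)=(x_1-x_2,\,p_1)$, and it has spin $S=\rho\times\pi$ and trajectories $x_i(t)$.

Fix $0<\beta\le1$, and let an observer move with velocity $V$, where $|V|<\beta c$, and Lorentz factor $\gamma$. At the observer's time $t'$ we compare two pairs of events, both expressed in rest-frame coordinates.

- The *actual* events $(s_i,y_i)$ come from boosting $z$ with $K$ and evolving it with $H$ for the time $t'$.
- The *predicted* events $(t_i,x_i(t_i))$ are the points where the rest-frame trajectories cross the hyperplane $\gamma(t-V\cdot x/c^2)=t'$.

We assume that the rest-frame speeds stay below $c/\beta$, so that the crossings are unique. Both pairs lie on the same hyperplane, hence

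$$e_i\equiv y_i-x_i(t_i),\qquad s_i-t_i=V\cdot e_i/c^2 .\tag{2.1}$$

In one dimension $e_i/\gamma$ is the difference between trajectories such as those in Figs. 1b and 1c of [5]. The *violation* $\delta(z)$ is the supremum of $|e_i|$ over $i$, $V$ and $t'$.

We will use one consequence of the group law. If $z(\tau)$ is the state $z$ evolved for a time $\tau$, then

$$\text{boost of }z(\tau)=\text{boost of }z,\ \text{evolved for }\gamma\tau\text{ and translated by }\gamma V\tau .\tag{2.2}$$

Next we specify the interaction. For masses $m_1,m_2$ put

$$m=m_1+m_2,\quad \alpha_i=m_i/m,\quad \nu=\alpha_1\alpha_2,\quad \mu=\nu m,\quad X=\alpha_1x_1+\alpha_2x_2 .$$

Let $U$ be a smooth central well, with $U''(0)>0$ and with $U'>0$ away from the origin. The screened Coulomb potential of [5] is an example. The Newtonian energy, velocity, acceleration and jerk are

$$h=\frac{\pi^2}{2\mu}+U,\qquad v=\frac\pi\mu,\qquad a=-\frac{\nabla U}{\mu},\qquad j=(v\cdot\nabla)a .\tag{2.3}$$

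Fix $U(0)<E<\sup U$ and let $\Omega=\{h\le E\}$.

Slow internal motion is described by a family of theories with $c\to\infty$ at fixed $\beta$. The family has *Newtonian limit* $U$ if, at $P=0$,

$$H-mc^2\to h,\qquad X-R\to0\tag{2.4}$$

uniformly with all derivatives on a bounded neighborhood of $\Omega$. We assume no power series, no rate of convergence, and no convergence at $P\ne0$. The rest trajectories then converge smoothly to $\alpha_2\rho(t)$ and $-\alpha_1\rho(t)$, where $\rho(t)$ is the Newtonian orbit.

Let $\Omega_c$ be the part of this neighborhood where $Mc^2\le mc^2+E$, and let $\delta_c=\sup_{z\in\Omega_c}\delta(z)$. We call the family *regular* if its collinear orbits in $\Omega_c$, viewed by observers moving along their line, pass through each value of $x_1-x_2$ at most twice per period. This holds, for example, if $H$ is strictly convex in the momenta.

**Theorem 1.** *In one or three dimensions, let*

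$$C=\frac{\nu}{24}\max_\Omega|\rho|^3|j| .$$

*(a) Every regular family with Newtonian limit $U$ satisfies $\liminf c^3\delta_c\ge\beta^3C$.*

*(b) There is a regular family with Newtonian limit $U$ for which $\delta_c\le\beta^3C/c^3+O(c^{-4})$. For large $c$ its generators are smooth on the whole phase space and obey the Poincaré algebra exactly.*

This is the precise form of Eq. (1.3). We prove (b) in Sec. 4 and (a) in Secs. 5 and 6.

## 3. The Bakamjian-Thomas interaction

For comparison, we first evaluate the model of [5]. It has equal masses and $M=M_0+U/c^2$, where $M_0$ is the free invariant mass.

At $R=0$, both the free and the interacting boosts preserve the internal variables. The boosted state therefore has the positions of a free pair with the same $z$ and $P$. This pair is boosted by a velocity $V_0$ determined by $M_0\gamma_0V_0=M\gamma V$. At $t'=0$ we find

$$y_1=\frac{\gamma}{\gamma_0}\,\frac{\rho/2}{1-V_0v/2c^2}+O(c^{-3}),\qquad x_1(t_1)=\frac{\rho/2}{1-Vv/2c^2}+\frac a4\Big(\frac{V\rho}{2c^2}\Big)^2+O(c^{-3}).$$

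Inserting $\gamma_0/\gamma=1+(V/c)^2U/mc^2+O(c^{-4})$ and $a=-4U'/m$ gives

$$e_1=-\Big(\frac Vc\Big)^2\frac{\rho\,(2U-\rho U')}{4mc^2}+O(c^{-3}).\tag{3.1}$$

The screened Coulomb well has $2U-\rho U'<0$ everywhere. Its violation is thus of order $c^{-2}$, one order larger than the optimum.

## 4. An optimal relativistically invariant interaction

We use the two-time constraint method of Droz-Vincent, Todorov and Komar [10]. What is specific to our problem is the choice of the constraints.

Give each particle an event $(s_i,y_i)$ and a conjugate four-momentum $(E_i,p_i)$, on which the Poincaré group acts in the usual way. In the rest frame of the total momentum, let $\sigma=s_1-s_2$, $r=y_1-y_2$ and $p=p_1$. Denote the energies in that frame by $E_i^*$, so that $Mc^2=E_1^*+E_2^*$. Define

$$\eta_1=1-\eta_2=\frac{M^2+m_1^2-m_2^2}{2M^2},\qquad f(M)=c^2(\eta_i^2M^2-m_i^2),$$

on the branch $\eta_i>0$. The function $f$ is the same for $i=1,2$. We note that $d(\eta_1M)/dM=\eta_2$ and $df/d(Mc^2)=2\eta_1\eta_2M$.

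With $\kappa=\alpha_1-\alpha_2$, and with $U$ and $a$ evaluated at $r$, we choose

$$k_1=-\frac{\kappa}{4m\mu}\big[Up^2+(p\cdot\nabla U)(p\cdot r)\big],\tag{4.1a}$$

$$k=\frac{\kappa U}2+\nu\sigma\,p\cdot a+\frac{\kappa\sigma^2}{4m}(p\cdot\nabla)(p\cdot a)+\frac{k_1}{c^2},\tag{4.1b}$$

$$B=-\nu(p\cdot a)(p\cdot r)-2m\kappa k_1-\frac{\beta^2r^2}{8}(p\cdot\nabla)(p\cdot a),\tag{4.1c}$$

$$W_0=p^2+2\mu U+B/c^2 .\tag{4.1d}$$

We multiply $k$ and $W_0-p^2$ by a smooth, rotation-invariant, compactly supported cutoff in $(r,p)$ that equals 1 on a large ball around $\Omega$. Regard $k$ as a Hamiltonian with "time" $\sigma$. Let $(\rho,\pi)$ be the value at $\sigma=0$ of its trajectory through $(\sigma,r,p)$, and set $W(\sigma,r,p)=W_0(\rho,\pi)$. The constraints are

$$\phi_1=E_1^*-\eta_1Mc^2-k=0,\qquad \phi_2=f(M)-W=0 .\tag{4.2}$$

Both functions are Poincaré invariant. The flow of $\phi_1$ advances $s_1$ and $s_2$ at the rates $\eta_1$ and $-\eta_2$, and it moves $(r,p)$ with the Hamiltonian $k$. It conserves $M$ and $W$, so $\{\phi_1,\phi_2\}=0$. The two flows sweep out two-dimensional leaves, on which the Poincaré generators are constant.

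### The generators

Let $M_W$ solve $f(M_W)=W$, and evaluate $\eta_i$ at $M_W$. The constraints say that $E_{1,2}^*=\eta_{1,2}M_Wc^2\pm k$. For large $c$ these energies are positive, so (4.2) is equivalent in any frame to

$$E_i=c\,(m_i^2c^2+p_i^2+w_i)^{1/2},\qquad w_{1,2}=W-p^2\pm2\eta_{1,2}M_Wk+k^2/c^2 .\tag{4.3}$$

Put both laboratory times equal to zero. Then $c|\sigma|\le|r|$. The $w_i$ vanish outside the cutoff, and they are bounded together with their derivatives, uniformly in $c$.

For fixed $x_i,p_i$, Eq. (4.3) is a fixed-point equation for $(E_1,E_2)$ in the rectangle $|E_i^2/c^2-m_i^2c^2-p_i^2|\le\sup|w_i|$, $E_i>0$. Let $\Gamma$ be the Lorentz factor of the pair. On the support of $w_i$, changing an energy by $\Delta E$ changes $(\sigma,r,p)$, up to a rotation, by $O(\Gamma\Delta E/c)$. There we also have $E_i\ge\Gamma m_ic^2/2$. The right side of (4.3) therefore has Lipschitz constant $O(1/c)$, uniformly on phase space.

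For large $c$ there is thus a unique smooth solution, and we define

$$H=E_1+E_2,\qquad K=-(x_1E_1+x_2E_2)/c^2 .\tag{4.4}$$

The same estimate shows that the equal-time slice is transverse to the leaves. The symplectic form restricts on this slice to $\sum dx_i\wedge dp_i$, and functions that commute with the constraints keep their brackets under the restriction. Hence (1.1) and (4.4) obey the Poincaré algebra exactly. Their flows are the usual Poincaré transformations, followed by a return to the slice along the leaf. Consequently, the actual events of Sec. 2 are the pairs on the leaf that lie on the observer's hyperplane.

### The trajectories

We parametrize the leaf of a rest state by

$$s_1=\tau+\eta_1\sigma,\qquad s_2=\tau-\eta_2\sigma .$$

The flow of $\phi_2$ advances $\tau$ and gives

$$\eta_1\eta_2\dot\rho=\frac\pi M+\frac{\partial_\pi B}{2Mc^2},\qquad \dot\pi=-\nabla U+O(c^{-2}).\tag{4.5}$$

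Let $Z=\eta_1y_1+\eta_2y_2$, so that $y_1=Z+\eta_2r$ and $y_2=Z-\eta_1r$. The vanishing of the boost generator, $\sum(E_i^*y_i-c^2p_is_i)=0$, gives

$$Z=\frac{\sigma p}{M}-\frac{kr}{Mc^2}.\tag{4.6}$$

At $\sigma=0$ we obtain the rest trajectories

$$x_1=Z_0+\eta_2\rho,\qquad x_2=Z_0-\eta_1\rho,\qquad Z_0=-\frac{\kappa U\rho}{2mc^2}+O(c^{-4}).\tag{4.7}$$

Since $f(M)=W_0$ implies $Mc^2=mc^2+h+O(c^{-2})$, the limit (2.4) holds. Equation (4.1a) was chosen so that $\dot Z_0=\partial_\pi k_1/c^2+O(c^{-4})$.

On an observer's hyperplane we have $\sigma=V\cdot r/c^2=O(1/c)$. For large $c$, the implicit function theorem determines $(\tau,\sigma)$ smoothly from $(V,t')$. Integrating Hamilton's equations for $k$, with $a$ and $j$ now evaluated at $(\rho,\pi)$, gives

$$r=\rho+\tfrac12\nu\sigma^2a+\tfrac16\kappa\nu\sigma^3j+\sigma\dot Z_0+O(c^{-4}),\tag{4.8a}$$

$$p=\pi+\tfrac12\kappa\mu\sigma a-\tfrac12\nu\mu\sigma^2j+O(c^{-3}),\tag{4.8b}$$

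and $k=k|_{\sigma=0}+\nu\sigma\,\pi\cdot a+O(c^{-2})$. Equation (4.6) becomes

$$Z=Z_0+\frac{\sigma\pi}M-\frac{\nu\sigma(\pi\cdot a)\rho}{mc^2}+\tfrac12\kappa\nu\sigma^2a-\tfrac12\nu^2\sigma^3j+O(c^{-4}).\tag{4.9}$$

We compare this with the Taylor expansion of (4.7) about $\tau$. The difference $x_1(s_1)-x_2(s_2)$ reproduces (4.8a). Using $\alpha_1^2-\alpha_2^2=\kappa$ and $\alpha_1^3+\alpha_2^3=1-3\nu$, the weighted mean is

$$\sum_i\eta_ix_i(s_i)=Z_0+\kappa\sigma\dot Z_0+\eta_1\eta_2\sigma\dot\rho+\tfrac12\kappa\nu\sigma^2a+\tfrac16\nu(1-3\nu)\sigma^3j+O(c^{-4}).\tag{4.10}$$

Because $a$ is a gradient and is parallel to $\rho$, Eq. (4.1c) yields

$$\frac{\partial_\pi B}{2m}=-\frac{\nu(\pi\cdot a)\rho}m-\kappa\,\partial_\pi k_1-\frac{\nu\beta^2\rho^2}8\,j .$$

We insert this and (4.5) into (4.10) and subtract the result from (4.9). For both particles,

$$y_i-x_i(s_i)=-\frac{\nu}{6}\Big(\sigma^3-\frac34\sigma_0^2\,\sigma\Big)j+O(c^{-4}),\qquad \sigma_0=\frac{\beta|\rho|}c .\tag{4.11}$$

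By (2.1), the same formula holds for $e_i$. We have $|\sigma|\le\sigma_0+O(c^{-3})$. The bracket is a Chebyshev polynomial, whose modulus is at most $\sigma_0^3/4$ on $[-\sigma_0,\sigma_0]$. Therefore, uniformly on $\Omega_c$,

$$|e_i|\le\frac{\nu\beta^3|\rho|^3|j|}{24c^3}+O(c^{-4}).\tag{4.12}$$

The set $\Omega_c$ lies within $O(c^{-2})$ of $\Omega$, so this is the bound of Theorem 1(b).

It remains to check regularity. For collinear motion the observed separation is $r/\gamma$. By (4.8a), its level curves in the $(\rho,\pi)$ plane are $C^2$-close to the lines $\rho=\text{const}$. Along them $Mc^2$ has second derivative $1/\mu+o(1)$, so each of them meets an orbit at most twice. This proves Theorem 1(b).

## 5. Limits on the Lorentz formulas for rotating orbits

We now consider an arbitrary theory in three dimensions. Van Dam and Wigner [11] derived straight trajectories by assuming that the sums of the kinetic energies and momenta are conserved in all frames. Our argument also rests on conservation laws, but it allows any interaction energy and any relation between momenta and velocities.

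Equation (1.1) gives $J-x_1\times P=(x_2-x_1)\times p_2$. Hence, in every frame,

$$(x_1'-x_2')\cdot J'=P'\cdot(x_1'\times x_2').\tag{5.1}$$

The Poincaré algebra fixes $P'=-\gamma MV$ and $J'=S_\parallel+\gamma S_\perp$, with components taken relative to $V$. Expressing $x_i'$ through the actual events turns (5.1) into

$$V\cdot(y_1\times y_2)+\big[y_1-y_2-(s_1-s_2)V\big]\cdot S/M=0 .\tag{5.2}$$

Choose two times $t_1,t_2$, abbreviate $x_i=x_i(t_i)$, and in this section put

$$\sigma=t_1-t_2,\quad r=x_1-x_2,\quad n=\frac r{|r|},\quad b=\frac{c\sigma}{|r|},\quad F=x_1\times x_2-\frac{\sigma S}M .$$

These two events are simultaneous for every observer with $V=c(bn+u)$, where $u\perp n$ and $b^2+u^2<\beta^2$. Inserting (2.1) into (5.2), we obtain the exact relation

$$(bn+u)\cdot F+\frac{r\cdot S}{Mc}=-(bn+u)\cdot(e_1\times x_2+x_1\times e_2+e_1\times e_2)-\frac{(e_1-e_2)\cdot[S-V(V\cdot S)/c^2]}{Mc}.\tag{5.3}$$

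The definition of $F$ also gives

$$n\cdot F=-b\,\frac{r\cdot S}{Mc}.\tag{5.4}$$

**Theorem 2.** *In any theory, at any interaction strength, suppose that one rest state with $S\neq0$ has $\delta(z)=0$ for some $\beta>0$. Then both particles move uniformly in this state.*

*Proof.* Since $S\ne0$, the particles never coincide, so $|b|<\beta$ when $t_1$ is near $t_2$. The right side of (5.3) vanishes. Varying $u$ shows that $F$ is parallel to $n$. Setting $u=0$ and using (5.4) gives $(1-b^2)\,r\cdot S=0$, and so $F=0$.

Differentiating $F=0$ with respect to the two independent times gives

$$\dot x_1\times x_2=S/M=-x_1\times\dot x_2,\qquad \dot x_1\times\dot x_2=0,\qquad \ddot x_1\times x_2=\ddot x_1\times\dot x_2=0 .$$

The velocities are thus nonzero and parallel, and $x_2$ is not parallel to them. The vector $\ddot x_1$ is parallel to both $x_2$ and $\dot x_2$, so it vanishes. The same argument applies to $\ddot x_2$. ∎

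Unlike the theorem of [2], this statement needs no nondegeneracy condition and no covariance of the other orbits.

Equation (5.3) also gives explicit bounds at strong coupling. Suppose the particles circle the origin on opposite sides, in the plane normal to $S$, with radii $L_1,L_2$ and angular frequency $\omega$. Take $u$ along $S$ with $|u|=\beta/2$, and form the combination $2F(\sigma/2)-F(\sigma)$. If $|b|\le\beta/2$ at both time offsets, then $\delta=\delta(z)$ satisfies

$$L_1L_2\,\big|2\sin(\omega\sigma/2)-\sin\omega\sigma\big|\le6\delta\Big(L_1+L_2+\delta+\frac{2|S|}{\beta Mc}\Big).\tag{5.5}$$

For slow motion we can extract the best constant.

**Theorem 3.** *For every family with Newtonian limit $U$, regular or not, and every $z$ in the interior of $\Omega$,*

$$\liminf c^3\delta(z)\ \ge\ \frac{\nu\beta^3}{24}\,\sup_t\,|\rho|^2\,|\rho\times j| ,\tag{5.6}$$

*where the supremum is taken along the Newtonian orbit through $z$.*

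*Proof.* Pass to a sequence on which $c^3\delta(z)$ tends to its lower limit, which we may assume finite. Fix $t$ with $\rho=\rho(t)\ne0$. Take $t_{1,2}=t\pm\sigma/2$, where $\sigma=\xi/c$ and $|\xi|<\beta|\rho|$.

We have $x_1=\alpha_2|\rho|n+o(1)$ and $x_2=-\alpha_1|\rho|n+o(1)$, and $S/M$ is bounded. The right side of (5.3) is therefore at most $|u||\rho|\delta+o(c^{-3})$ in modulus.

Subtracting the equations for $u$ and $-u$, with $|u|$ small and fixed, bounds the part of $F$ normal to $n$ by $|\rho|\delta+o(c^{-3})$. The equation for $u=0$, together with (5.4), gives $n\cdot F=o(c^{-3})$. Thus

$$|F|\le|\rho|\,\delta+o(c^{-3}).\tag{5.7}$$

As a function of $\sigma$, the product $x_1\times x_2$ converges with all derivatives to

$$-\nu\,\rho(t+\tfrac\sigma2)\times\rho(t-\tfrac\sigma2)=\nu\sigma\,\rho\times v+\tfrac16\nu\sigma^3\rho\times j+O(\sigma^5).$$

Here we used $\rho\times a=0$ and its derivative $v\times a=-\rho\times j$.

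The lower Taylor coefficients of $F$ contain unknown relativistic corrections. We remove them with the functional

$$\Lambda[g]=g(\xi_0)-2g(\xi_0/2)+2g(-\xi_0/2)-g(-\xi_0).\tag{5.8}$$

It annihilates quadratic polynomials, gives $\Lambda[\xi^3]=3\xi_0^3/2$, and obeys $|\Lambda[g]|\le6\max|g|$. Applying it to $F(\xi/c)$ and using (5.7), we find

$$\tfrac14\nu\,\xi_0^3\,|\rho\times j|\le6|\rho|\,c^3\delta+o(1).$$

Letting $\xi_0\to\beta|\rho|$ proves (5.6). ∎

On circular orbits $j\perp\rho$, so by (4.12) the Hamiltonian of Sec. 4 attains this bound on each of them separately.

## 6. Limits on the Lorentz formulas for collinear orbits

Equation (5.1) has no content in one dimension, which is the setting of [5]. Here we prove Theorem 1(a) with an integral identity that involves a whole family of orbits.

### An exact identity

Let $V=c\tanh\theta$. Denote the observed separation by $\ell$, and let $(T,Y)=\sum\alpha_i(s_i,y_i)$. We regard all quantities as functions of $(z,\theta,t')$.

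Let $q$ be the momentum conjugate to $\ell$, and let $X$ refer to the observer's frame. Then

$$dX\wedge dP+d\ell\wedge dq-dt'\wedge dH=d\rho\wedge d\pi .$$

Indeed, time evolution lies in the kernel of the left side, and at $t'=0$ the boost is a canonical flow within the surface $K=0$.

From $H=Mc^2\cosh\theta$ and $P=-Mc\sinh\theta$ we get

$$X\,dP-t'dH=-T\,d(Mc^2)-cMY\,d\theta .$$

Combining the last two equations, we obtain

$$d\ell\wedge\Xi=0,\qquad \Xi=d\rho\wedge d\pi+dT\wedge d(Mc^2)+c\,d(MY)\wedge d\theta .\tag{6.1}$$

### Its failure for the predicted events

We mark the corresponding quantities for the predicted events by a tilde. For each $(z,\theta)$ we choose $t'$ so that $\tilde T=0$, that is, $t_1=\alpha_2\sigma$ and $t_2=-\alpha_1\sigma$. Put $\tilde r(z,\sigma)=x_1(t_1)-x_2(t_2)$. Then

$$\tilde r=\tilde\ell\cosh\theta,\qquad c\sigma=\tilde\ell\sinh\theta ,$$

which determines $\sigma=O(1/c)$ smoothly for large $c$. All quantities are now functions on the solid cylinder $N=\Omega_c\times[-\theta_0,\theta_0]$, where $\tanh\theta_0<\beta$. By (2.1),

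$$|Y-\tilde Y|\le\delta_c,\qquad|\ell-\tilde\ell|\le2\delta_c,\qquad|T|\le\delta_c/c .\tag{6.2}$$

Where $\tilde\ell$ is positive and bounded away from zero, we may use $(z,\sigma)$ as coordinates. The relations $\tilde\ell^2=\tilde r^2-c^2\sigma^2$ and $\tilde\ell\,d\tilde\ell\wedge d\theta=c\,d\tilde r\wedge d\sigma$ give

$$d\tilde\ell\wedge\tilde\Xi=\frac{c^2}{\tilde\ell}\,D\;d\sigma\wedge d\rho\wedge d\pi,\qquad D=\{\tilde r,M\tilde Y\}-\sigma+\frac{\tilde r\,\partial_\sigma\tilde r}{c^2}.\tag{6.3}$$

The bracket is taken in $(\rho,\pi)$ at fixed $\sigma$. By (2.4), $D$ converges with all derivatives to

$$\mu\{\rho(t_2),\rho(t_1)\}-\sigma=\tfrac16a'(\rho)\,\sigma^3+O(\sigma^4).\tag{6.4}$$

To obtain this expansion, note that $g(t_1)=\mu\{\rho(t_2),\rho(t_1)\}$ solves $\ddot g=a'g$, with $g=0$ and $\dot g=1$ at $t_1=t_2$.

### Comparison of the two

The bounds (6.2) do not control derivatives, so we compare (6.1) and (6.3) in integrated form. Let $\varphi\ge0$ be a narrow smooth bump at a separation $\rho_0>0$ with $U(\rho_0)<E$. Let $\psi(\xi)$ be a narrow mollification of the four-point measure (5.8), with $\xi_0<\rho_0\tanh\theta_0$. Its moments of order 0, 1 and 2 vanish, its third moment is $3\xi_0^3/2$, and $\|\psi\|_1\le6$. Define $\Phi(\ell,\theta)$ by

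$$\Phi_\ell=\ell\,\varphi(\ell\cosh\theta)\,\psi(\ell\sinh\theta),\qquad\Phi(0,\theta)=0 .$$

This function has bounded derivatives, vanishes near $\theta=\pm\theta_0$, and satisfies $\iint|\Phi_\ell|\,d\ell\,d\theta=\|\varphi\|_1\|\psi\|_1$.

Let $I=\int_N\Phi_\ell\,d\ell\wedge\Xi$, and let $\tilde I$ be the same integral for the predicted events. By (6.1), $I=0$. By (6.3),

$$\tilde I=c\int\psi(\xi)\,G(\xi/c)\,d\xi,\qquad G(\sigma)=\int_{\Omega_c}\varphi(\tilde r)\,D\,d\rho\,d\pi .$$

The derivatives of $G$ are bounded uniformly in $c$, and $\psi$ removes its Taylor terms through second order. Hence (6.4) gives

$$c^2\tilde I\ \to\ \frac{\xi_0^3}{4}\int\varphi(\rho)\,a'(\rho)\,2\mu v_E(\rho)\,d\rho,\qquad v_E=\big[2(E-U)/\mu\big]^{1/2}.\tag{6.5}$$

On the other hand, $\Xi$ is closed, and $M$ has a constant value $M_E=m+E/c^2$ on $\partial\Omega_c$. Stokes' theorem gives

$$I=cM_E\int_{\partial N}\Phi\,dY\wedge d\theta-\int_N\Phi_\theta\,d\theta\wedge\big[d\rho\wedge d\pi+dT\wedge d(Mc^2)\big],\tag{6.6}$$

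and likewise for $\tilde I$.

For large $c$, each level curve of $M$ in $\Omega_c$ is one closed orbit. As a function of $z$, $\tilde Y$ tends to zero in $C^1$, and so does $t'=-\tilde Y\sinh\theta/c$. By (2.2), one circuit of $z$ around its orbit therefore corresponds to one monotone passage through a period of the observed motion. By regularity, $\ell$ takes each value at most twice on this circuit.

We now estimate $I-\tilde I$ term by term. On the boundary, at fixed $\theta$,

$$\oint\Phi(\ell)\,dY-\oint\Phi(\tilde\ell)\,d\tilde Y=-\oint(Y-\tilde Y)\,\Phi_\ell\,d\ell+\oint\big[\Phi(\ell)-\Phi(\tilde\ell)\big]d\tilde Y .$$

The first term on the right is at most $2\delta_c\int|\Phi_\ell|\,d\ell$ in modulus. The second is $\delta_c\,o(1)$.

In the volume integral, the terms with $d\rho\wedge d\pi$ differ by $O(\delta_c)$. The remaining term is an integral over $\theta$ and $Mc^2$ of $\oint\Phi_\theta\,dT=-\oint T\,\Phi_{\theta\ell}\,d\ell$, which is $O(\delta_c/c)$. Altogether,

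$$|\tilde I|\le2mc\,\delta_c\,\|\varphi\|_1\|\psi\|_1\,(1+o(1)).\tag{6.7}$$

Comparing (6.5) with (6.7), we find

$$\liminf c^3\delta_c\ \ge\ \frac{\nu\xi_0^3}{24}\,\frac{\big|\int\varphi\,a'v_E\,d\rho\big|}{\|\varphi\|_1}.$$

We concentrate $\varphi$ at $\rho_0$, let $\tanh\theta_0\to\beta$ and $\xi_0\to\beta\rho_0$, and maximize over $\rho_0$. Since $j=a'v$, this proves Theorem 1(a) in one dimension. The quantity being maximized vanishes for a constant force, in agreement with the known covariant model with a linear potential [12].

In three dimensions we split $v$ into parts along and normal to $\rho$, so that

$$\mu^2|j|^2=U''^2\,v_\parallel^2+(U'/|\rho|)^2\,v_\perp^2 .$$

The maximum defining $C$ is therefore attained at a purely transverse or a purely radial velocity. In the transverse case we apply Theorem 3 to interior points approaching the maximizer. In the radial case we restrict to the states fixed by all rotations about one axis. They form an invariant one-dimensional theory, to which the result just proved applies. This completes the proof of Theorem 1. ∎

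If $|U''|\le U'/|\rho|$ on $\Omega$, the transverse case suffices, and Theorem 1(a) holds in three dimensions without regularity.

## 7. Time dilation of the orbital periods

None of this affects the rate of the clock. By (2.2), if $z(\tau)=z$, the boosted state recurs after the time $\gamma\tau$ up to a translation. Conversely, suppose that the boosted state recurs up to a translation after the time $\gamma\tau$. That translation must equal the displacement $-\gamma V\tau$ of $R$, and (2.2) then gives $z(\tau)=z$. The least periods are thus related by

$$\tau_V=\gamma\,\tau_0 .\tag{7.1}$$

The period formula of [5] therefore holds for all the theories considered here, including that of Sec. 4. It is an elementary consequence of the group law, and we claim no novelty for it.

## 8. Summary and brief discussion

Every relativistic two-particle clock has the period that Einstein's formula predicts, while its trajectories obey the Lorentz formulas only to a limited accuracy. Equation (1.3) gives the best accuracy for a given potential well. The leading discrepancy (3.1) of the Bakamjian-Thomas clock can be removed by another choice of Hamiltonian with the same Newtonian limit. The unavoidable remainder is set by the rate of change of the force. In three dimensions it can be detected on a single orbit.

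Two restrictions should be kept in mind. First, the sharp constant refers to slow internal motion, although the observer may be arbitrarily fast. At couplings as strong as those simulated in [5], we have the exact Theorem 2 and Eqs. (5.5) and (7.1), but we do not know the optimum. Second, the collinear bound uses regularity, which excludes a rapid jitter of the positions in the moving frame. We have not determined whether such jitter could lower the collinear bound. By Theorem 3, it cannot lower the bound (5.6) for rotating orbits.
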